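# THE HOMOLOGY OF ITERATED LOOP SPACES WITHOUT OPERADS

Claude

*Autonomous unpublished manuscript*

## Introduction

J.F.Adams [1] recovered the chains of the loop space of a simply connected space $X$ from the coalgebra $C_*(X)$ by the cobar construction. To repeat this step one needs a coproduct on the result. H.J.Baues [2] found one, and so reached the second loop space.

V.A.Smirnov [3] reached every $\Omega^nX$ by treating $C_*(X)$ as a coalgebra over an $E_\infty$-operad. His main theorem (Theorems 3, 3′, 3″ of [3], restated there as Theorems 4, 4′) gives, for an $n$-connected space $X$, a spectral sequence
$$E^1\cong T_s\mathcal R_{n-1}L_{n-1}S^{-n}\widetilde H_*(X)\ \Longrightarrow\ H_*(\Omega^nX).$$
The first term is the free commutative algebra on Dyer–Lashof operations applied to Lie brackets.

The shortest other proof known to us has two parts. The spectral sequence comes from the Goodwillie tower of a mapping space, described by G.Arone [4] and by S.T.Ahearn and N.J.Kuhn [5], [6]. It may also be obtained from D.W.Anderson's cosimplicial model [7], following M.Bendersky and S.Gitler [8] and S.S.Podkorytov [9]. The first term is then read off from F.R.Cohen's long calculation of the homology of configuration spaces [10].

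We give a proof that needs only the theorem of Adams, the Eilenberg–Zilber theorem and the Poincaré–Birkhoff–Witt theorem. It uses no operads, Goodwillie calculus or configuration spaces, and it treats all characteristics together.

First, the theorem of Adams can be iterated as it stands, because looping commutes with Cartesian powers (Theorem 1). Counting tensor factors in the resulting complex gives the spectral sequence (Theorem 2).

Next, the bar construction of a commutative algebra may always be replaced by its homology, and the multiplication in that homology is determined by its dimensions (Lemma 2). So the first term is found by counting (Theorem 3).

The ingredients have close antecedents. Our complex is Anderson's, written in $n$ directions, and its filtration is that of [4], [8], [9]. B.Fresse [11] iterates the Eilenberg–Moore theorem using $E_\infty$-algebras. The calculation by iterated Tor is H.Cartan's method [12]; in [13] it is carried out with explicit multiplicative quasi-isomorphisms, which Lemma 2 makes unnecessary. The structure statement in that lemma is a case of the Hopf–Borel theorem [14]. The count of generators follows the outline in [3].

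A last section, independent of the proof of Theorem 3, uses Cohen's theorem to make the description of the first term natural (Theorem 4). The separate results of [3] on the second term and on projective spaces are not treated here.

## §1. The chain complex of an iterated loop space

In this section the coefficients lie in any commutative ring $k$. Spaces are pointed, $C_*$ denotes normalized singular chains, $S^{-1}$ is desuspension, and $\simeq$ denotes a chain of quasi-isomorphisms.

For a cosimplicial chain complex $K^\bullet$ put
$$\operatorname{Tot}K^\bullet=\prod_{q\ge0}S^{-q}NK^q,$$
with the usual total differential, where $NK^q$ is the intersection of the kernels of the codegeneracies. This functor preserves termwise quasi-isomorphisms. Indeed, $NK^q$ is a natural summand of $K^q$, and Tot is the limit of the tower of surjections formed by its finite truncations. With several cosimplicial indices we apply Tot to each in turn.

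The powers $Y^q$ of a space $Y$ form a cosimplicial space $Y^\bullet$. The two outer cofaces insert the base point at an end, the inner cofaces repeat a coordinate, and the codegeneracies delete a coordinate. The tensor powers of a coaugmented coalgebra form a cosimplicial complex in the same way.

Let $Y$ be simply connected, and let $K\subset C_*(Y)$ be spanned by the simplices whose $1$-skeleton is at the base point. The inclusion is a chain equivalence of coalgebras. The theorem of Adams [1] states that
$$C_*(\Omega Y)\simeq FK$$
naturally in $Y$, where $FK$ is the cobar construction.

The reduced part of $K$ begins in degree $2$, so sums and products agree and $FK=\operatorname{Tot}K^{\otimes\bullet}$. The Alexander–Whitney maps $C_*(Y^q)\to C_*(Y)^{\otimes q}$ are chain equivalences. Being natural, associative and counital, they form a cosimplicial map. Thus, naturally in $Y$,
$$C_*(\Omega Y)\simeq\operatorname{Tot}C_*(Y^\bullet).\tag{1}$$

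For $\mathbf q=(q_1,\dots,q_n)$ put
$$|\mathbf q|=q_1+\dots+q_n,\qquad I_{\mathbf q}=\{1,\dots,q_1\}\times\dots\times\{1,\dots,q_n\}.$$
A *slice* of the box $I_{\mathbf q}$ is the subset on which one coordinate has a given value. Applying $Y\mapsto Y^\bullet$ to $X$ a total of $n$ times gives the $n$-fold cosimplicial space $\mathbf q\mapsto X^{I_{\mathbf q}}$. Its operators insert a slice of base points, repeat a slice, or delete a slice. Define
$$M^n(X)=\operatorname{Tot}\big(\mathbf q\mapsto C_*(X^{I_{\mathbf q}})\big).$$

**Theorem 1.** *For an $n$-connected space $X$, $n\ge1$, there is a natural chain of quasi-isomorphisms*
$$C_*(\Omega^nX)\simeq M^n(X).$$

*Proof.* The case $n=1$ is (1). For $n>1$ the space $\Omega^{n-1}X$ is simply connected, and $(\Omega^{n-1}X)^q=\Omega^{n-1}(X^q)$. The inductive hypothesis is natural, so it applies to the cosimplicial space $X^\bullet$. Hence
$$C_*(\Omega^nX)\simeq\operatorname{Tot}C_*\big(\Omega^{n-1}(X^\bullet)\big)\simeq\operatorname{Tot}M^{n-1}(X^\bullet)=M^n(X).\qquad\square$$

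## §2. The spectral sequence

From now on $k$ is a field of characteristic $p\ge0$, the space $X$ is $n$-connected, $H=\widetilde H_*(X)$ and $M=M^n(X)$.

The simplicial vector space spanned by the singular simplices of $X$ splits as $k\oplus V$. Here $k$ is spanned by the constant simplex $1$, and $V$ by the differences $\bar x=x-1$. The diagonal is
$$\nabla\bar x=\bar x\otimes1+1\otimes\bar x+\bar x\otimes\bar x.\tag{2}$$
Writing $C$ for the normalized complex of a simplicial vector space, we have
$$C_*(X^I)=C\big((k\oplus V)^{\otimes I}\big)=\bigoplus_{J\subset I}C(V^{\otimes J}).$$

Deleting a slice kills the summands for which $J$ meets that slice, and is injective on the sum of the others. Therefore
$$M=\prod_{(\mathbf q,J)}S^{-|\mathbf q|}C(V^{\otimes J}),$$
where $J\subset I_{\mathbf q}$ runs over the subsets meeting every slice. We call $j=|J|$ the *weight*. Since each $q_i\le j$, there are finitely many pairs of weight $j$, and they satisfy $|\mathbf q|\le nj$.

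By (2) the differential does not lower the weight. So the factors of weight at least $j$ form a subcomplex $M_{\ge j}$. The differential of the quotient $M_j=M_{\ge j}/M_{\ge j+1}$ is obtained by omitting the last term of (2).

For a chain complex $W$, regard $k\oplus W$ as a cocommutative coalgebra in which $W$ is primitive. The weight $j$ part of the total complex of $\mathbf q\mapsto(k\oplus W)^{\otimes I_{\mathbf q}}$ is
$$D_j(W)=\bigoplus_{(\mathbf q,J),\ |J|=j}S^{-|\mathbf q|}W^{\otimes J}.$$
The Künneth theorem and the finite filtration by $|\mathbf q|$ show that $D_j$ preserves quasi-isomorphisms.

In both $D_j(W)$ and $M_j$ the cofaces are sums of relabellings of tensor factors. The Eilenberg–Zilber shuffle equivalences $C(V)^{\otimes J}\to C(V^{\otimes J})$ commute with relabellings, so they give a quasi-isomorphism $D_j(C(V))\to M_j$. Choosing cycles for a basis of $H$ gives a quasi-isomorphism $H\to C(V)$. Hence
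$$H_*(M_j)\cong H_*(D_j(H)).$$

By the Hurewicz theorem $H$ vanishes below degree $n+1$. So $D_j(H)$ vanishes below degree $(n+1)j-nj=j$.

A cycle of degree $i<j$ in $M_{\ge j}$ can therefore be moved into $M_{\ge j+1}$ by subtracting a boundary, then into $M_{\ge j+2}$, and so on. The corrections converge in the product, so $H_i(M_{\ge j})=0$. Thus $H_i(M)=H_i(M/M_{\ge i+2})$, and in each degree we are dealing with a finite filtration. Together with Theorem 1 this proves

**Theorem 2.** *The weight filtration gives a spectral sequence, natural in the $n$-connected space $X$, which converges strongly to $H_*(\Omega^nX)$. Its first term in weight $j$ is $H_*(D_j(H))$.*

## §3. The bar construction of a commutative algebra

Fix a homogeneous basis of $H$. We refine the weight by recording how many times each basis element occurs in a tensor. Then $D(H)=\bigoplus_jD_j(H)$ is finite dimensional in each weight, even if $H$ is not of finite type, and we may dualize it weight by weight.

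By an *algebra* we mean a graded commutative differential algebra, graded cohomologically and also by these weights. We require it to be finite dimensional in each weight and equal to $k$ in weight zero. All maps preserve degree and weight.

For an algebra $A$, let $B_nA$ be the normalized total complex of the $n$-fold simplicial object $\mathbf q\mapsto A^{\otimes I_{\mathbf q}}$, with degrees lowered by $|\mathbf q|$. Its outer faces apply the augmentation to an outer slice, its inner faces multiply adjacent slices, and its degeneracies insert units. Put $B_0A=A$. As in §2, the functor $B_n$ preserves quasi-isomorphisms.

The dual of $D(H)$ is $B_nA_0$, where $A_0=k\oplus H^\vee$ has zero differential and zero products on the span $H^\vee$ of the dual basis.

The complex $BA=B_1A$ is the ordinary bar construction. It is spanned by words $[a_1|\dots|a_q]$ of degree $\sum(|a_i|-1)$ whose letters have positive weight. The shuffle product makes it an algebra, and deconcatenation makes it a bialgebra [15].

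**Lemma 1.** *There is a quasi-isomorphism $B_{n-1}(BA)\to B_nA$.*

*Proof.* Totalizing the first direction of $B_nA$ gives the $(n-1)$-fold simplicial complex $B(A^{\otimes I})$, where $I=I_{(q_2,\dots,q_n)}$. The tensor product is the coproduct of commutative algebras, so the inclusions $A\to A^{\otimes I}$ induce an algebra map
$$(BA)^{\otimes I}\to B(A^{\otimes I}).$$
It commutes with the simplicial operators, as one checks on each factor $BA$. It is the shuffle map for the simplicial object $A^{\otimes\bullet}$, hence a quasi-isomorphism by Eilenberg–Zilber. Now totalize the remaining directions, in which each weight occupies finitely many terms. $\square$

Call an element *even* if its degree is even or $p=2$, and *odd* otherwise. For a set $G$ of generators of positive weight, let $T_s(G)$ be the algebra that is polynomial on the even generators and exterior on the odd ones. If $p>0$, let $U(G)$ be its quotient by the $p$-th powers of the generators. If $p=0$, put $U(G)=T_s(G)$.

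**Lemma 2.** *For every algebra $A$ there are a set $G$ and a quasi-isomorphism of algebras $U(G)\to BA$, where $U(G)$ has zero differential.*

*Proof.* Suppose first that $p>0$, and let $w$ be a nonempty even word. Cyclic permutation of $p$ copies of $w$ acts freely on their shuffles and changes neither the resulting word nor its sign. So $w^p=0$. Since the $p$-th power is additive on even elements, $z^p=0$ for every even $z\in BA$ of positive weight.

For any $p$, let $\mathfrak m$ be the augmentation ideal of the bialgebra $\Gamma=H^*(BA)$. Choose a set $G$ of homogeneous cycles representing a basis of $\mathfrak m/\mathfrak m^2$. These cycles satisfy the defining relations of $U(G)$, so we get a map of algebras $U(G)\to BA$.

It remains to show that the induced map $U(G)\to\Gamma$ is bijective. The filtrations by powers of the augmentation ideals are finite in each weight, so it suffices to treat the associated graded map
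$$f\colon U(G)\to\operatorname{gr}\Gamma.$$
This map is onto, and it is bijective on $U_1$, where $U_\ell$ is the span of the monomials of length $\ell$. The elements of $\mathfrak m/\mathfrak m^2$ are primitive in $\operatorname{gr}\Gamma$. Hence $f$ is a map of bialgebras if we declare $G$ primitive.

Suppose that $u\in U_\ell$ is a nonzero element of the kernel with $\ell$ minimal; then $\ell\ge2$. The component of its coproduct in $U_1\otimes U_{\ell-1}$ is $\sum_g g\otimes\partial u/\partial g$. This is killed by $f\otimes f$, which is injective on $U_1\otimes U_{\ell-1}$. So all partial derivatives of $u$ vanish. That is impossible, because every positive exponent occurring in $u$ is invertible in $k$. $\square$

Define $A_{m+1}=H^*(BA_m)=\operatorname{Tor}^{A_m}(k,k)$. By Lemma 2 there are quasi-isomorphisms of algebras $A_{m+1}\to BA_m$. So Lemma 1 gives
$$B_nA_0\simeq B_{n-1}A_1\simeq\dots\simeq B_0A_n=A_n.\tag{3}$$
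Thus the first term of the spectral sequence is dual to $A_n$.

## §4. The first term of the spectral sequence

We begin by describing the answer. For a graded space $N$, let $LN$ be the free graded Lie algebra, that is, the Lie subalgebra of the tensor algebra $TN$ generated by $N$. The free Lie algebra with a bracket of degree $m-1$ is $L_{m-1}N=S^{1-m}L(S^{m-1}N)$. Fix a homogeneous basis of $L(S^{-1}H)$. Its desuspensions are bases of all the spaces
$$L_{m-1}S^{-m}H=S^{1-m}L(S^{-1}H).$$

Let $W_m$ be the set of formal words
$$\beta^{\epsilon_1}e_{i_1}\cdots\beta^{\epsilon_r}e_{i_r}\,y,\qquad r\ge0,\quad 0\le i_1\le\dots\le i_r\le m-1,$$
where $y$ is a basis element of $L_{m-1}S^{-m}H$, subject to the following rules.

1. If $p$ is odd, then $\epsilon_t\in\{0,1\}$, and $e_i$ is applied only to words $z$ with $i+|z|$ even.
2. If $p=2$, then all $\epsilon_t=0$.
3. If $p=0$, then $r=0$.

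The degrees are $|e_iz|=p|z|+(p-1)i$ and $|\beta z|=|z|-1$. The letter $e_i$ multiplies the weight by $p$, and $\beta$ preserves it.

These words, the Dyer–Lashof monomials in lower indices, form a basis of the space denoted $\mathcal R_{m-1}L_{m-1}S^{-m}H$ in [3]. In the commutative algebra they generate, $e_0z$ is identified with $z^p$, and accordingly its Bockstein $\beta e_0z$ with zero. So, if $G_m\subset W_m$ is the set of words not containing $e_0$, then
$$T_s\mathcal R_{m-1}L_{m-1}S^{-m}H=T_s(G_m).$$
For $p=0$ this is $T_sL_{m-1}S^{-m}H$.

**Theorem 3.** *Let $X$ be an $n$-connected space, $n\ge1$, and let $k$ be any field. There is a natural spectral sequence converging strongly to $H_*(\Omega^nX;k)$, and an isomorphism of vector spaces preserving degree and weight*
$$E^1\cong T_s\mathcal R_{n-1}L_{n-1}S^{-n}\widetilde H_*(X;k).$$
*In characteristic zero it reads $E^1\cong T_sL_{n-1}S^{-n}\widetilde H_*(X;k)$.*

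*Proof.* Write $P\sim Q$ when $P$ and $Q$ have equal dimensions in every degree and weight. By Theorem 2 and (3), it suffices to prove that $A_m\sim T_s(G_m)$ for all $m\ge1$.

The differential of $BA_0$ is zero, so $A_1\sim T(S^{-1}H)$. By the Poincaré–Birkhoff–Witt theorem [16, Chapter 8], $TN\sim T_s(LN)$. This is the case $m=1$.

Assume that $A_m\sim T_s(G_m)$. Let $G'$ consist of $G_m$ together with, when $p>0$, the words $e_0^ag$ with $a\ge1$ and $g\in G_m$ even. The word $e_0^ag$ has the degree and weight of $g^{p^a}$. Expanding exponents in base $p$ therefore gives $T_s(G_m)\sim U(G')$.

By Lemma 2, $A_m\cong U(G)$ for some $G$. The dimensions of $U(G)$ determine the number of generators of each degree and weight, by induction on the total weight. Hence there is an isomorphism *of algebras*
$$A_m\cong U(G')=\bigotimes_{z\in G'}U(z).$$

By the Künneth theorem, $A_{m+1}$ is the tensor product of the spaces $\operatorname{Tor}^{U(z)}(k,k)$. We read these off from the minimal free resolutions of $k$, whose differentials are multiplications by powers of $z$:

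| Case | Differentials | $\operatorname{Tor}^{U(z)}(k,k)\sim$ |
|---|---|---|
| $z$ odd, or $p=2$ | $z,\ z,\ z,\dots$ | $T_s(s^{-1}z)$ |
| $z$ even, $p=0$ | $z$ | $T_s(s^{-1}z)$ |
| $z$ even, $p$ odd | $z,\ z^{p-1},\ z,\ z^{p-1},\dots$ | $T_s(s^{-1}z,\ s^{-1}\beta e_0z)$ |

Here $s^{-1}$ lowers the degree by one. The last generator is the class of period two. It has degree $p|z|-2$ and the weight of $z^p$, as its name indicates.

The words $z\in G'$ and the words $\beta e_0z$ of the last row make up exactly $W_m$. Indeed, the letters $e_0$ of a word stand on its left. Moreover $e_0$ cannot be applied to the odd word $\beta e_0z$, so $\beta e_0$ can occur only at the very beginning. Consequently
$$A_{m+1}\sim T_s(s^{-1}W_m).$$

Finally, replace $y$ by $s^{-1}y$ and every $e_i$ by $e_{i+1}$. This lowers the degree of a word by one, since
$$p(|z|-1)+(p-1)(i+1)=p|z|+(p-1)i-1.$$
It preserves the weight and the parity rule, and it is a bijection $W_m\to G_{m+1}$. So $A_{m+1}\sim T_s(G_{m+1})$. $\square$

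For example, take $X=S^3$, $n=2$ and $p$ odd. Then $G_2$ consists of the words $e_1^ay$ of degree $2p^a-1$, $a\ge0$, and $\beta e_1^ay$ of degree $2p^a-2$, $a\ge1$. These are the familiar generators of $H_*(\Omega^2S^3;\mathbb Z/p)$.

The same count applies to the operadic spectral sequence of [3]. Its first term is the homology of the $n$-fold cobar construction on $k\oplus H$, which is dual to $B\cdots BA_0$. By Lemma 2 this complex is also equivalent to $A_n$.

## §5. The first term as a functor

Let $k=\mathbb Z/p$ or a field of characteristic zero. Denote by $\mathcal P_{n-1}N$ the free algebra on $N$ with the product, bracket and Dyer–Lashof operations of an $n$-fold loop space, subject to the relations of [10, Part III]. For $n=1$ it is the tensor algebra.

The algebra $\mathcal P_{n-1}S^{-n}H$ has the monomial basis of $T_s(G_n)$. So Theorem 3 may be written $E^1\cong\mathcal P_{n-1}S^{-n}H$, which is how Theorems 4 and 4′ are obtained in [3].

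This isomorphism depends on choices. To get a natural one we use Cohen's theorem ([10, Part III, §3]; see also [17, §16]). It states that, naturally in a positively graded space $N$,
$$\mathcal P_{n-1}N\cong\bigoplus_j H_*\big(C_*(\mathrm{Conf}_j)\otimes_{\Sigma_j}N^{\otimes j}\big),$$
where $\mathrm{Conf}_j$ is the space of $j$ distinct numbered points of $\mathbb R^n$. The following argument is in essence that of [8].

**Theorem 4.** *There is an isomorphism $E^1\cong\mathcal P_{n-1}S^{-n}\widetilde H_*(X)$, natural in the $n$-connected space $X$.*

*Proof.* The quasi-isomorphism $H\to C(V)$ of §2 is unique up to homotopy. A functor preserving quasi-isomorphisms sends homotopic maps to maps that agree on homology. So the identification of $E^1$ with $H_*(D(H))$ is natural.

The set $I_{\mathbf q}$ consists of the non-base simplices of $S^1\wedge\dots\wedge S^1$, regarded as an $n$-fold simplicial set. Let $Z_j$ be the $j$-th smash power of this object, with the tuples having two equal entries collapsed to the base point. Its non-base simplices are the injections $\{1,\dots,j\}\to I_{\mathbf q}$, and its realization is the one-point compactification of $\mathrm{Conf}_j$.

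The weight $j$ part of $(k\oplus H)^{\otimes I_{\mathbf q}}$ is the space of $\Sigma_j$-equivariant functions from these injections to $H^{\otimes j}$. The cosimplicial operators act by precomposition. Hence, with cellular chains,
$$D_j(H)=\operatorname{Hom}_{\Sigma_j}\big(\widetilde C_*(Z_j),H^{\otimes j}\big).$$

This complex computes the compactly supported cohomology of the manifold $\mathrm{Conf}_j/\Sigma_j$ with local coefficients $H^{\otimes j}$. The manifold has dimension $nj$ and orientation character $\operatorname{sgn}^n$. By Poincaré duality we obtain its homology with coefficients in
$$S^{-nj}H^{\otimes j}\otimes\operatorname{sgn}^n=(S^{-n}H)^{\otimes j},$$
and Cohen's theorem applies. $\square$

## REFERENCES

1. J.F.Adams. *On the cobar construction.* Proc. Nat. Acad. Sci. 42 (1956), 409–412.
2. H.J.Baues. *The double bar and cobar constructions.* Compositio Math. 43 (1981), 331–341.
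3. V.A.Smirnov. *The homology of iterated loop spaces* (with an appendix by F.Sergeraert). arXiv:math/0010061.
4. G.Arone. *A generalization of Snaith-type filtration.* Trans. Amer. Math. Soc. 351 (1999), 1123–1150.
5. S.T.Ahearn, N.J.Kuhn. *Product and other fine structure in polynomial resolutions of mapping spaces.* Algebr. Geom. Topol. 2 (2002), 591–647.
6. N.J.Kuhn. *Topological nonrealization results via the Goodwillie tower approach to iterated loopspace homology.* arXiv:0806.3281.
7. D.W.Anderson. *A generalization of the Eilenberg–Moore spectral sequence.* Bull. Amer. Math. Soc. 78 (1972), 784–786.
8. M.Bendersky, S.Gitler. *The cohomology of certain function spaces.* Trans. Amer. Math. Soc. 326 (1991), 423–440.
9. S.S.Podkorytov. *On homology of map spaces.* arXiv:1102.1645.
10. F.R.Cohen, T.J.Lada, J.P.May. *The Homology of Iterated Loop Spaces.* Lect. Notes in Math. 533, 1976.
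11. B.Fresse. *The bar complex of an E-infinity algebra.* arXiv:math/0601085.
12. H.Cartan. *Algèbres d'Eilenberg–MacLane et homotopie.* Séminaire H. Cartan 7, 1954/55.
13. I.Bobkova, A.Lindenstrauss, K.Poirier, B.Richter, I.Zakharevich. *On the higher topological Hochschild homology of $\mathbb F_p$ and commutative $\mathbb F_p$-group algebras.* Contemp. Math. 641 (2015); arXiv:1312.6378.
14. J.W.Milnor, J.C.Moore. *On the structure of Hopf algebras.* Ann. of Math. 81 (1965), 211–264.
15. S.Eilenberg, S.Mac Lane. *On the groups $H(\Pi,n)$, I, II.* Ann. of Math. 58 (1953), 55–106; 60 (1954), 49–139.
16. J.Neisendorfer. *Algebraic Methods in Unstable Homotopy Theory.* Cambridge Univ. Press, 2010.
17. S.Galatius, A.Kupers, O.Randal-Williams. *Cellular $E_k$-algebras.* arXiv:1805.07184.
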